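\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\jump}[1]{\left[\!\left[ #1 \right]\!\right]}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Refractive Index and Optical Path of an $N$-Body Gravitational Lens
at Second Post-Newtonian Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To first order in the potential, the gravitational refractive index of
several bodies is the product of their separate indices. We extend this rule
through order $c^{-4}$ for any number of point masses moving under their
mutual attraction. Each pair contributes one more factor, a uniaxial medium
whose anisotropy is proportional to the ratio of the inradius to the
circumradius of the triangle formed by the pair and the field point. This form
can be integrated along an arbitrary ray. We obtain the light travel time
between two points at finite distances, including all terms in $G^2m_1m_2$, in
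elementary functions and Legendre elliptic integrals. The total deflection
follows in complete elliptic integrals. No expansion in separation over impact
parameter is made, so the ray may pass between the bodies. The same pair
function gives the optical path outside and inside a static lens of any shape.
We apply the result to the central ray of a binary and check it against the
Schwarzschild solution, a two-center Weyl solution and the equation of
geodesic deviation.
\end{abstract}

\maketitle

\section{Introduction}

Many gravitational lenses consist of more than one body. Binary stars,
planetary systems and the solar system are examples. The standard theory treats
them by adding the delays and deflections of the separate masses \cite{SEF}.
Einstein's equations are nonlinear, however, and two masses also act on light
jointly. What optical medium describes this joint action, and can its effect on
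a ray be found in closed form?

The description of gravity by a refractive index goes back to Eddington
\cite{Eddington} and was developed by de Felice \cite{deFelice}, among others.
Ye and Lin \cite{YeLin} derived the index of a static spherical body. For weak
fields they obtained $n=\exp(-2\Phi/c^2)$, where $\Phi$ is the Newtonian
potential, and from it the rule
\begin{equation}
n=n_1n_2n_3\cdots \label{old}
\end{equation}
for several bodies. This rule is accurate to order $c^{-2}$.

Much is known beyond that order. Kopeikin and Sch\"afer \cite{KS} solved the
propagation problem for $N$ arbitrarily moving masses to first order in $G$.
For a single mass at rest, the deflection and the travel time are known at
order $G^2$ \cite{ES,Brumberg,LLT} and beyond \cite{LT}. Zschocke extended the
second post-Newtonian (2PN, order $c^{-4}$) solution to one moving body
\cite{Z16,Z18} and to one body with a quadrupole \cite{Z25}. The closest
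earlier work on the terms in $G^2m_1m_2$ is that of Br\"ugmann
\cite{Bruegmann}. He found the deflection by a binary, with source and observer
at infinity, as an expansion in the ratio of the separation to the impact
parameter. Deng and Xie \cite{DX} derived the 2PN ray equations for $N$ masses
and studied the deflection by two masses treated as static. The three-body
interaction at order $G^2$ is known for arbitrary speeds in momentum space, but
its transformation to position space in Ref.~\cite{JS} uses a slow-motion
expansion, which cannot be applied to a photon. The 2PN dynamics and metric of
the $N$ bodies themselves have recently been made fully analytic
\cite{HSB,Analytic}. We know of no corresponding closed form for the light that
passes among them.

Here we supply that closed form. Section~II finds the factor missing from
Eq.~(\ref{old}). Section~III gives the optical path between two points at
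finite distances, and Sec.~IV gives the total deflection. Section~V treats a
binary lens and its central ray. Independent checks and the range of validity
are discussed in Sec.~VI, and Sec.~VII concludes. Two derivations are placed in
the Appendix.

\section{Refractive index of the $N$-body field}

\subsection{Index obtained from the metric}

Consider nonspinning point masses $m_i$ at distinct positions $\bm x_i(t)$. We
write $\mu_i=Gm_i/c^2$, $\bm\beta_i=\dot{\bm x}_i/c$,
$\bm r_i=\bm x-\bm x_i=r_i\hat{\bm r}_i$, and
\begin{equation}
U_i=\sum_{j\ne i}\frac{\mu_j}{|\bm x_j-\bm x_i|},\qquad
\bm g_i=\sum_{j\ne i}\frac{\mu_j(\bm x_j-\bm x_i)}{|\bm x_j-\bm x_i|^3}.
\label{Ug}
\end{equation}
Thus $c^2\bm g_i$ is the Newtonian acceleration, and $\sum_i\mu_i\bm g_i=0$.
Quantities belonging to a pair will be written for the pair $(1,2)$, with
\begin{equation}
d=|\bm x_2-\bm x_1|,\qquad \bm e=(\bm x_2-\bm x_1)/d,\qquad S=r_1+r_2+d .
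\end{equation}

Our starting point is the standard near-zone metric in harmonic coordinates
\cite{BFP,DX}. With errors $O(c^{-5})$ in its components, it is
\begin{equation}
-e^{-2V}c^2dt^2-8\,\bm A\cdot d\bm x\;c\,dt
+e^{2V}\left(d\bm x^2+4\,d\bm x\cdot\mathsf W\cdot d\bm x\right),
\label{metric}
\end{equation}
where
\begin{align}
V&=\sum_i\frac{\mu_i}{r_i}
\left[1+2\beta_i^2-\tfrac12(\hat{\bm r}_i\cdot\bm\beta_i)^2-U_i\right]
-\frac12\sum_i\mu_i\,\bm g_i\cdot\hat{\bm r}_i,
\qquad \bm A=\sum_i\frac{\mu_i\bm\beta_i}{r_i},\\
\mathsf W&=\sum_i\frac{\mu_i}{r_i}(\bm\beta_i\bm\beta_i-\beta_i^2\mathsf 1)
-\sum_i\frac{\mu_i^2}{4r_i^2}(\mathsf 1-\hat{\bm r}_i\hat{\bm r}_i)
+2\sum_{i<j}\mu_i\mu_j\mathsf w_{ij},\\
\mathsf w_{12}&=-\operatorname{sym}\nabla_1\nabla_2\ln S
=\frac{\mathsf 1-\bm e\bm e}{Sd}
+\frac{\operatorname{sym}\,(\hat{\bm r}_1+\bm e)(\hat{\bm r}_2-\bm e)}{S^2}.
\label{w}
\end{align}
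Juxtaposed vectors form a tensor product, ``sym'' takes the symmetric part, and
$\nabla_i=\partial/\partial\bm x_i$. The function $\ln S$ is Fock's solution of
$\nabla^2\ln S=1/(r_1r_2)$ \cite{Fock}. Orders in $1/c$ are counted at fixed
masses, positions and velocities. As usual, the error estimates are understood
to hold also for derivatives, away from the bodies.

For a ray with Euclidean unit tangent $\bm\tau$, define the index by
$c\,dt=n\,|d\bm x|$. Setting (\ref{metric}) to zero gives
$\ln n=2V-4\bm A\cdot\bm\tau+2\bm\tau\cdot\mathsf W\cdot\bm\tau+O(c^{-5})$. To
the same accuracy,
\begin{align}
\ln n&=\sum_i\nu_i
-\sum_i\frac{\mu_i^2}{2r_i^2}\left[1-(\bm\tau\cdot\hat{\bm r}_i)^2\right]
+4\sum_{i<j}\mu_i\mu_j\,\bm\tau\cdot\mathsf w_{ij}\cdot\bm\tau,
\label{index}\\
\nu_i&=\frac{2\mu_i\kappa_i^2}
{\sqrt{r_i^2+\gamma_i^2(\bm\beta_i\cdot\bm r_i)^2}}
-\frac{2\mu_iU_i}{r_i}-\mu_i\,\bm g_i\cdot\hat{\bm r}_i .
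\label{nu}
\end{align}
Here $\gamma_i=(1-\beta_i^2)^{-1/2}$ and
$\kappa_i=\gamma_i(1-\bm\tau\cdot\bm\beta_i)$ serve to collect the velocity
terms.

\subsection{The medium of a pair}

The difficult term is $\mathsf w_{12}$. Let $\bm\rho=\rho\,\bm e_\rho$ be the
perpendicular from the line through the two bodies to the field point, and let
$\bm e_\phi=\bm e\times\bm e_\rho$. Then the following identity holds exactly:
\begin{equation}
\mathsf w_{12}=\operatorname{sym}\nabla\bm\xi_{12}
+\frac{Q}{2d^2}(\mathsf 1-\bm e_\phi\bm e_\phi),\qquad
\bm\xi_{12}=\frac{\bm\rho}{Sd}-\frac{r_1-r_2}{2d^2}\,\bm e,
\label{split}
\end{equation}
where
\begin{equation}
Q=\hat{\bm r}_1\cdot\hat{\bm r}_2+\bm e\cdot(\hat{\bm r}_1-\hat{\bm r}_2)-1
=\frac{2\rho^2d}{Sr_1r_2}. \label{Q}
\end{equation}
It is proved in the Appendix. Its form is suggested by Weyl's canonical form of
a static axisymmetric metric \cite{GP}, although the present field need be
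neither static nor axisymmetric.

The gradient in Eq.~(\ref{split}) can be absorbed in the coordinates. Put
\begin{equation}
\bm x'=\bm x+\bm\Xi,\qquad
\bm\Xi=-\sum_i\frac{\mu_i^2\hat{\bm r}_i}{4r_i}
+4\sum_{i<j}\mu_i\mu_j\bm\xi_{ij}.
\end{equation}
Since $c^{-1}\partial_t\bm\Xi=O(c^{-5})$, the index in the new coordinates is
given by $\ln n'=\ln n-\bm\tau\cdot(\nabla\bm\Xi)\cdot\bm\tau+O(c^{-5})$.
Inserting Eqs.~(\ref{Ug}) and (\ref{split}) in Eq.~(\ref{index}), we obtain
\begin{equation}
n'=\prod_i n_i\prod_{i<j}n_{ij}+O(c^{-5}), \label{product}
\end{equation}
with
\begin{align}
\ln n_i&=\frac{2\mu_i\kappa_i^2}
{\sqrt{r_i^2+\gamma_i^2(\bm\beta_i\cdot\bm r_i)^2}}-\frac{\mu_i^2}{4r_i^2},\\
\ln n_{12}&=\frac{\mu_1\mu_2}{d^2}
\left\{2Q\left[1-(\bm\tau\cdot\bm e_\phi)^2\right]
-\bm e\cdot(\hat{\bm r}_1-\hat{\bm r}_2)-\frac{2d}{r_1}-\frac{2d}{r_2}\right\}.
\label{pairindex}
\end{align}

For a body at rest, $n_i$ agrees through second order with the Schwarzschild
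index $(1+\mu_i/2r_i)^3/(1-\mu_i/2r_i)$ \cite{deFelice,YeLin}. The factors
$n_{ij}$ are those missing from Eq.~(\ref{old}). Each describes a uniaxial
medium, the same for both polarizations, whose axis is normal to the triangle
$(\bm x_1,\bm x_2,\bm x)$. Some anisotropy is to be expected, because the 2PN
spatial metric of a binary is not conformally flat \cite{Schaefer}.

By Eq.~(\ref{Q}), $Q+1$ is the sum of the cosines of the angles of this
triangle. Hence $Q$ is its inradius divided by its circumradius, and
$0\le Q\le\frac12$. The anisotropy of $\ln n_{12}$ vanishes on the line through
the bodies. It reaches its maximum, $\mu_1\mu_2/d^2$, where the triangle is
equilateral.

\section{Closed form of the optical path}

\subsection{Reduction to the chord}

We return to harmonic coordinates. Light leaves $\bm x_A$ at time $t_A$ and
reaches $\bm x_B$ at time $t_B$. We seek the optical path
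$\mathcal L=c(t_B-t_A)$ as a function of $t_A$, $\bm x_A$ and $\bm x_B$. Its
derivatives determine the ray directions and the frequency shift \cite{LLT}.

Write $\bm x_B-\bm x_A=R\bm k$ with $|\bm k|=1$. The unperturbed signal follows
the chord $\bm x=\bm x_A+s\bm k$, $t=t_A+s/c$, $0\le s\le R$. Continued if
necessary, it passes body $i$ at the unique time $t_i$ for which
\begin{equation}
s_i\equiv c(t_i-t_A)=\bm k\cdot[\bm x_i(t_i)-\bm x_A].
\end{equation}
From now on $\bm x_i$ and $\bm\beta_i$ denote the values at $t_i$. The
quantities $d$, $\bm e$, $U_i$ and $\bm g_i$ are computed from these positions,
and $\kappa_i=\gamma_i(1-\bm k\cdot\bm\beta_i)$. Since $t-t_i=O(c^{-1})$ along
the chord, the choice of time does not matter in terms that are already of
order $c^{-4}$. On the chord we put
\begin{equation}
\bm r_i=\bm b_i+z_i\bm k,\qquad z_i=s-s_i,\qquad
L_i=\arsinh\frac{z_i}{b_i},\qquad
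\bm\alpha_i=-\frac{4\mu_i\bm b_i}{b_i^2}.
\end{equation}
The impact vectors $\bm b_i$ are perpendicular to $\bm k$ and are assumed to be
nonzero. We write $\jump{f}$ for the value of $f$ at $s=R$ minus its value at
$s=0$.

Let the true ray be $\bm x_A+s\bm k+\bm y(s)$, with $\bm y\perp\bm k$ and
$\bm y(0)=\bm y(R)=0$. The null geodesic equation reads
\begin{equation}
\bm y''=2\nabla_\perp V_0+O(c^{-3}),\qquad V_0=\sum_i\mu_i/r_i .
\label{ray}
\end{equation}
This is a small perturbation of $\bm y''=0$ with fixed ends, so it has a unique
solution near the chord. Using $(z_i/r_i)'=b_i^2/r_i^3$, we find
\begin{equation}
\bm y'=\frac12\sum_i\bm\alpha_i
\left(\frac{z_i}{r_i}-\frac{\jump{r_i}}{R}\right)+O(c^{-3}).
\label{slope}
\end{equation}

Now expand $\mathcal L=\int n\sqrt{1+\bm y'^2}\,ds$ about the chord. The time
on the ray differs from $t_A+s/c$ by $O(c^{-3})$, and
$\partial_tn=O(c^{-2})$. The tangent differs from $\bm k$ by $O(c^{-2})$, and
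$\partial n/\partial\bm\tau=O(c^{-3})$. Both effects are therefore
$O(c^{-5})$. The remaining correction is
$\int(2\bm y\cdot\nabla V_0+\frac12\bm y'^2)\,ds$, which equals
$-\frac12\int\bm y'^2ds$ by Eq.~(\ref{ray}) and an integration by parts. With
Eq.~(\ref{slope}) this gives
\begin{equation}
\mathcal L=R+\int_0^R\left(\ln n+2V_0^2\right)ds
+\frac18\sum_{i,j}\bm\alpha_i\cdot\bm\alpha_j\,(J_{ij}-C_{ij})+O(c^{-5}),
\label{chord}
\end{equation}
where $n$ is evaluated on the unperturbed signal and
\begin{equation}
J_{ij}=\int_0^R\left(1-\frac{z_iz_j}{r_ir_j}\right)ds,\qquad
C_{ij}=R-\frac{\jump{r_i}\jump{r_j}}{R}.
\end{equation}
That the travel time reduces to integrals along the chord is well known
\cite{TL}. Our task is to evaluate them. We arrange the result as
\begin{equation}
\mathcal L=R+\sum_i\left(\mu_i\mathcal S_i+\mu_i^2\mathcal T_i\right)
+\sum_{i<j}\mu_i\mu_j\mathcal K_{ij}+O(c^{-5}),
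\label{path}
\end{equation}
where $\mu_i\mathcal S_i$ is the integral of $\nu_i$.

\subsection{One-body terms}

At time $t=t_i+z_i/c$, body $i$ has position
$\bm x_i+\bm\beta_iz_i+\frac12\bm g_iz_i^2+O(c^{-3})$, and its velocity divided
by $c$ is $\bm\beta_i+\bm g_iz_i+O(c^{-3})$. For the uniform part of this
motion, the radicand in Eq.~(\ref{nu}) is
$b_i^2+(\kappa_iz_i-\gamma_i\bm\beta_i\cdot\bm b_i)^2$. The terms of
$\nu_i/\mu_i$ that contain $\bm g_i$ add up to
\begin{equation}
\frac{z_i^2\,\bm g_i\cdot\bm r_i}{r_i^3}-\frac{4z_i\,\bm g_i\cdot\bm k}{r_i}
-\frac{\bm g_i\cdot\bm r_i}{r_i}
=-\frac{b_i^2\,\bm g_i\cdot\bm r_i}{r_i^3}-\frac{4z_i\,\bm g_i\cdot\bm k}{r_i}.
\end{equation}
Integration gives
\begin{equation}
\mathcal S_i=\jump{
2\kappa_i\arsinh\frac{\kappa_iz_i-\gamma_i\bm\beta_i\cdot\bm b_i}{b_i}
-2U_iL_i+(\bm g_i\cdot\bm k)\left(\frac{b_i^2}{r_i}-4r_i\right)
-(\bm g_i\cdot\bm b_i)\frac{z_i}{r_i}} .
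\label{S}
\end{equation}

The coefficient of $\mu_i^2$ in the integrand of Eq.~(\ref{chord}) is
$2/r_i^2-b_i^2/(2r_i^4)$, and $J_{ii}=b_i\jump{\arctan(z_i/b_i)}$. Therefore
\begin{equation}
\mathcal T_i=\jump{\frac{15}{4b_i}\arctan\frac{z_i}{b_i}-\frac{z_i}{4r_i^2}}
-\frac{2C_{ii}}{b_i^2}.
\label{T}
\end{equation}
These two terms belong to the known theory. Equation~(\ref{S}) is the delay due
to a moving mass \cite{KK,KS,Z18}, with the mass reduced by the potential of
its companions. Equation~(\ref{T}) is the second-order Schwarzschild delay
\cite{Brumberg,LLT}.

\subsection{Pair terms}

Let $\chi\in[0,\pi]$ be the angle between $\bm b_1$ and $\bm b_2$, and define
\begin{equation}
\omega=b_1b_2\sin\chi,\qquad
I=\int_0^R\frac{ds}{r_1r_2},\qquad
P=\int_0^R\frac{ds}{Sr_1r_2}.
\end{equation}
By Eqs.~(\ref{index}) and (\ref{chord}),
\begin{equation}
\mathcal K_{12}=4I+4\int_0^R\bm k\cdot\mathsf w_{12}\cdot\bm k\,ds
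+\frac{4\cos\chi}{b_1b_2}(J_{12}-C_{12}).
\label{Kdef}
\end{equation}
Since $\bm r_1\times\bm r_2=\rho d\,\bm e_\phi$, we have
$|\bm k\cdot\bm e_\phi|=\omega/(\rho d)$. Equation~(\ref{split}) and the second
form of $Q$ then give
\begin{equation}
\bm k\cdot\mathsf w_{12}\cdot\bm k=(\bm k\cdot\bm\xi_{12})'
+\frac{Q}{2d^2}-\frac{\omega^2}{d^3Sr_1r_2}.
\end{equation}
The first form of $Q$ gives
\begin{equation}
\int_0^RQ\,ds=(\bm b_1\cdot\bm b_2)I-J_{12}
+\jump{\bm e\cdot(L_1\bm b_1-L_2\bm b_2)+(\bm k\cdot\bm e)(r_1-r_2)}.
\end{equation}
The term in $r_1-r_2$ cancels against the one in $\bm\xi_{12}$, and we are left
with
\begin{align}
\mathcal K_{12}={}&\left(4+\frac{2\,\bm b_1\cdot\bm b_2}{d^2}\right)I
-\frac{2J_{12}}{d^2}+\frac{4\cos\chi}{b_1b_2}(J_{12}-C_{12})
-\frac{4\omega^2P}{d^3}\nonumber\\
&+\jump{\frac{2}{d^2}\,\bm e\cdot(L_1\bm b_1-L_2\bm b_2)
+\frac{4\,\bm k\cdot\bm\rho}{Sd}} .
\label{K}
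\end{align}

One substitution evaluates all three remaining integrals. Put
\begin{equation}
\sigma=z_1-z_2=(\bm k\cdot\bm e)d,\qquad
D=\sqrt{\sigma^2+(b_1+b_2)^2},\qquad
q=1-\frac{4b_1b_2}{D^2},\qquad p=\frac{d^2}{D^2},
\end{equation}
and define the amplitude $\varphi\in(0,\pi)$ by
\begin{equation}
\cot\varphi=-\frac{2\sqrt{b_1b_2}}{D}\sinh\frac\Lambda2,\qquad
\Lambda=L_1+L_2 .
\label{amp}
\end{equation}
With $\Delta=\sqrt{1-q\sin^2\varphi}$, the Legendre integrals are
\begin{equation}
F(\varphi)=\int_0^\varphi\frac{d\varphi}{\Delta},\qquad
E(\varphi)=\int_0^\varphi\Delta\,d\varphi,\qquad
\Pi(\varphi)=\int_0^\varphi\frac{d\varphi}{(1-p\sin^2\varphi)\Delta}.
\end{equation}
As shown in the Appendix,
\begin{align}
I&=\frac2D\jump{F(\varphi)},\label{I}\\
J_{12}&=\jump{D\,E(\varphi)+\sigma\,\frac{r_1-r_2}{r_1+r_2}}-b_1b_2I,
\label{J}\\
\omega^2P&=\frac{2\omega^2}{Dd}\jump{F(\varphi)-\Pi(\varphi)}
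+\omega\jump{\arctan\left(\tan\frac\chi2\,\tanh\frac\Lambda2\right)}.
\label{P}
\end{align}
For $0<\chi<\pi$ we have $0\le q<p<1$, so these functions are real and regular.
If the chord is coplanar with the pair, then $\omega=0$. Since $P$ is finite,
the term $\omega^2P$ is then simply absent.

Equation~(\ref{path}), together with Eqs.~(\ref{S}), (\ref{T}), (\ref{K}) and
(\ref{I})--(\ref{P}), is our main result. It holds for every $N$, every
direction of the ray and all ratios of the separations to the impact
parameters.

\subsection{Continuous matter}

The same function $\mathcal K$ describes a static lens of any shape. Let the
matter be smooth and of compact support, with spatial stress tensor
$\mathsf T$, and put $d\mu=Gc^{-4}(T^{00}+\operatorname{tr}\mathsf T)\,d^3x$.
The metric again has the form (\ref{metric}) \cite{BFP}, now with $\bm A=0$ and
\begin{equation}
V=\int\frac{d\mu_1}{r_1},\qquad
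\nabla^2\mathsf W=-\frac{4\pi G}{c^4}
(\mathsf T-\mathsf 1\operatorname{tr}\mathsf T)-\nabla V\,\nabla V .
\end{equation}
By Fock's relation, the last source term contributes
$\iint\mathsf w_{12}\,d\mu_1d\mu_2$ to $\mathsf W$. The steps leading to
Eqs.~(\ref{chord}) and (\ref{Kdef}) go through with sums replaced by integrals.
The order of integration may be exchanged, because the singularities are
bounded by constant multiples of $1/d^2$ and $1/(b_1b_2)$, which are locally
integrable. Hence
\begin{equation}
\mathcal L=R+\frac{2G}{c^4}\int
\left(T^{00}+\bm k\cdot\mathsf T\cdot\bm k\right)\jump{L_1}\,d^3x_1
+\frac12\iint\mathcal K_{12}\,d\mu_1d\mu_2+O(c^{-5}).
\label{continuum}
\end{equation}
The ray may cross the matter. This carries both the exterior and the interior
weak-field results of Ref.~\cite{YeLin} to second order, with no assumption of
symmetry.

\section{Distant source and observer}

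We now obtain the total deflection by point masses, moving the end points to
infinity in each coefficient of the expansion (\ref{path}). For a fixed
emission event the level surfaces of $\mathcal L(\bm x_B)$ are the wave fronts,
so we need the transverse gradient of $\mathcal L$ at $\bm x_B$.

First let the emission event recede along a fixed unperturbed ray. The terms of
Eq.~(\ref{S}) that grow like $R$ cancel in the sum over bodies, because
$\sum_i\mu_i\bm g_i=0$. The vector $\bm b_1-\bm b_2$ is the transverse part of
$\bm x_2-\bm x_1$, so the coefficient of $\ln R$ depends on $\bm x_B$ only
through $\bm k$. Its gradient is $O(1/R)$, and it drops out. Also, $C_{ij}$
tends to $z_i+r_i+z_j+r_j$, evaluated at $\bm x_B$.

Next let the observer recede. The amplitude $\varphi$ now runs from $0$ to
$\pi$, and $\Lambda$ from $-\infty$ to $\infty$. Let $K$, $E$ and $\Pi$ without
an argument denote the complete integrals $F(\pi/2)$, $E(\pi/2)$ and
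$\Pi(\pi/2)$. Then
\begin{equation}
I\to\frac{4K}{D},\qquad
J_{12}\to2DE-\frac{4b_1b_2K}{D},\qquad
\omega^2P\to\frac{4\omega^2}{Dd}(K-\Pi)+\omega\chi .
\end{equation}
We drop terms that vanish in the limit or do not depend on the transverse
position of $\bm x_B$. In particular, $\jump{L_i}$ may be replaced by
$-2\ln b_i$. Using $D^2-d^2=2b_1b_2(1+\cos\chi)$, we find
\begin{equation}
\mathcal L-R\simeq\psi
-\frac14\sum_{i,j}(z_i+z_j)\,\bm\alpha_i\cdot\bm\alpha_j ,
\label{far}
\end{equation}
with the lens potential
\begin{align}
\psi={}&\sum_i\left(-4\mu_i\kappa_i\ln b_i+\frac{15\pi\mu_i^2}{4b_i}\right)
+\sum_{i<j}\mu_i\mu_j\psi_{ij},\label{psi}\\
\psi_{12}={}&\frac{4(3-4\cos\chi)}{D}K+\frac{8D\cos\chi}{b_1b_2}E
+\frac{4D}{d^2}(K-E)+\frac{16\omega^2}{Dd^4}(\Pi-K)\nonumber\\
&-\frac{4\omega\chi}{d^3}+\frac4d\ln(b_1b_2)
-\frac4{d^2}\,\bm e\cdot(\bm b_1\ln b_1-\bm b_2\ln b_2).
\label{psi12}
\end{align}
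The term in $\ln(b_1b_2)$ comes from $U_i$ in Eq.~(\ref{S}). Changing the unit
of length in the logarithms only adds a constant to $\psi$.

Along the outgoing ray the metric tends to the flat one at every order
retained, again because $\sum_i\mu_i\bm g_i=0$. The transverse gradient of
Eq.~(\ref{far}) is therefore the transverse part $\bm\alpha$ of the outgoing
unit tangent. Each $\bm\alpha_i$ is itself a gradient, so the second term
contributes
$-\frac12\sum_{i,j}(z_i+z_j)(\bm\alpha_j\cdot\nabla_\perp)\bm\alpha_i$.

It remains to express the result in terms of the incoming ray. Integrating
Eq.~(\ref{ray}) from $-\infty$ shows that $\bm x_B$ is displaced from the
incoming line by $\frac12\sum_j(z_j+r_j)\bm\alpha_j\simeq\sum_jz_j\bm\alpha_j$.
This changes $\nabla_\perp\psi$ by
$\sum_{i,j}z_j(\bm\alpha_j\cdot\nabla_\perp)\bm\alpha_i$. Displacements of order
$c^{-3}$ affect only the remainder. The distance of the observer cancels, and
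\begin{equation}
\bm\alpha=\nabla_\perp\psi
+\frac12\sum_{i,j}(s_i-s_j)(\bm\alpha_j\cdot\nabla_\perp)\bm\alpha_i
+O(c^{-5}).
\label{alpha}
\end{equation}
Here $\bm k$ and the $\bm b_i$ refer to the incoming line, and $\nabla_\perp$
translates that line parallel to itself.

\section{Application to a binary lens}

Take two bodies with $\mu_1=\mu_2=\mu$, moving with equal speeds in a plane
perpendicular to $\bm k$. Then $s_1=s_2$ and $\bm\alpha=\nabla_\perp\psi$. Let
$M=2\mu\gamma-\mu^2/d$ be the total mass, including kinetic and binding energy,
in units of length.

Consider first a ray equidistant from the bodies, at distance $h$ from their
midpoint. Then
\begin{equation}
b_1=b_2=b=\sqrt{h^2+d^2/4},\qquad q=0,\qquad \omega=hd,\qquad
\tan\frac\chi2=\frac{d}{2h},\qquad \Pi=\frac{\pi b}{2h}.
\end{equation}
The potential becomes elementary:
\begin{equation}
\psi=-4M\ln b+\frac{M^2}{4}\left[\frac{31\pi}{2b}-\frac{2\pi d^2}{b^3}
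-\frac{\pi}{b+h}-\frac{8h}{d^2}\arctan\frac{d}{2h}\right].
\label{bisector}
\end{equation}
By the symmetry of $\psi$, the ray is bent toward the midpoint through the
angle
\begin{equation}
-\frac{\partial\psi}{\partial h}=\frac{4Mh}{b^2}
+M^2\left[\frac{31\pi h}{8b^3}-\frac{3\pi d^2h}{2b^5}-\frac{\pi}{4b(b+h)}
+\frac{2}{d^2}\arctan\frac{d}{2h}-\frac{h}{b^2d}\right].
\end{equation}
This holds for all $h$ and tends to zero at $h=0$, as it must. The branch
points of $b$ at $d/h=\pm2i$ show why a closed form is needed: a series in
$d/h$, even if known to all orders, diverges for $h<d/2$.

Consider next a ray that crosses the segment joining the bodies, at distance
$x$ from the midpoint. Now $b_{1,2}=d/2\pm x$, $\chi=\pi$, $D=d$ and
$q=4x^2/d^2$, so that
\begin{equation}
\psi_{12}=\frac4d\left(8K-E-\frac{8E}{1-q}\right)
+\frac{4}{d^2}(b_2\ln b_1+b_1\ln b_2).
\end{equation}

The ray through the midpoint forms the central image of an aligned source.
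Expanding the two cases about this ray gives the principal values of the
gradient of the deflection, which governs the distortion of the image:
\begin{equation}
\frac{\partial^2\psi}{\partial x^2}=\frac{16M}{d^2}+(15\pi-8)\frac{M^2}{d^3},
\qquad
\frac{\partial^2\psi}{\partial h^2}=-\frac{16M}{d^2}+(15\pi+8)\frac{M^2}{d^3}.
\label{central}
\end{equation}
At first order this is a pure shear. At second order the shear is reduced by
the fraction $M/(2d)$, and a trace $30\pi M^2/d^3$ appears, although the ray
meets no matter. Half of this trace comes from the pair term.

\section{Discussion of checks and of the range of validity}

The derivation did not use the following five facts, so they test the result.

\emph{Merging bodies.} Let $d/b\to0$, where $b\simeq b_1\simeq b_2$, and put
$\lambda=qD^2/d^2$. Then $K-E\simeq\pi q/4$, $\Pi-K\simeq\pi p/4$ and
$\omega^2\simeq b^2d^2(1-\lambda)$. The four elliptic terms of
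Eq.~(\ref{psi12}) tend to
\begin{equation}
\frac\pi b\left[-1+8+\frac\lambda2+\frac{1-\lambda}2\right]=\frac{15\pi}{2b}.
\end{equation}
The orientation of the pair drops out. Adding the one-body terms gives the
Schwarzschild value $15\pi(\mu_1+\mu_2)^2/(4b)$ \cite{ES}.

\emph{Energy and momentum.} Far from a pair, the coefficient of $-4\ln b$ in
$\psi$ is $\sum_i\mu_i\kappa_i-\mu_1\mu_2[1+(\bm k\cdot\bm e)^2]/d$. The two
velocities are taken at different times. Referring them to a common time adds
$-\sum_i\mu_is_i\,\bm k\cdot\bm g_i=\mu_1\mu_2(\bm k\cdot\bm e)^2/d$. The
coefficient becomes $G(\mathcal E-c\,\bm k\cdot\bm{\mathcal P})/c^4$, where
$\mathcal E$ and $\bm{\mathcal P}$ are the conserved total energy and momentum.

\emph{Two lens planes.} For $s_2-s_1\gg b_1,b_2$, the leading term of
$\mu_1\mu_2\psi_{12}$ is $\frac12(s_2-s_1)\,\bm\alpha_1\cdot\bm\alpha_2$. The
coupling in Eq.~(\ref{alpha}) reduces to
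$(s_2-s_1)(\bm\alpha_1\cdot\nabla_\perp)\bm\alpha_2$, as in multiple-plane lens
theory \cite{SEF}.

\emph{An exact two-center field.} In the Weyl solution for two equal Curzon
particles of mass $\bar\mu$ \cite{GP}, the optical metric of the symmetry plane
is $e^{4U}(e^{2\Gamma}d\rho^2+\rho^2d\phi^2)$. Here $U=2\bar\mu/r$,
$\Gamma=-\bar\mu^2(\rho^2/r^4+1/r^2)$ and $r^2=\rho^2+d^2/4$. The deflection
follows from the radial action $2\int e^\Gamma(e^{4U}-h^2/\rho^2)^{1/2}d\rho$.
Up to a constant, its first-order part is $-8\bar\mu\ln b$. With
$\rho^2=h^2+z^2$, its second-order part is
\begin{equation}
\int_{-\infty}^{\infty}\left[4U^2+\frac{\Gamma z^2}{\rho^2}
-4\frac{\partial(\rho^2U^2)}{\partial(h^2)}\right]dz
=\pi\bar\mu^2\left[\frac{31}{2b}-\frac{2d^2}{b^3}-\frac1{b+h}\right].
\end{equation}
These are the first three terms in the bracket of Eq.~(\ref{bisector}). The
Weyl bodies are held apart by a strut of line density $-\mu^2/d^2$, whose lens
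potential is
\begin{equation}
\frac{4\mu^2}{d^2}\int_{-d/2}^{d/2}\ln\sqrt{h^2+\zeta^2}\,d\zeta
=\frac{4\mu^2}{d}\ln b+\frac{8\mu^2h}{d^2}\arctan\frac d{2h}+\text{const}.
\end{equation}
Add this to Eq.~(\ref{bisector}) for bodies momentarily at rest. The arctangent
cancels, and the logarithm becomes $-8\bar\mu\ln b$ with the redshifted mass
$\bar\mu=\mu(1-\mu/d)$. The two calculations thus agree for every $h/d$.

\emph{Geodesic deviation.} In vacuum the optical tidal matrix is trace free. On
the central ray of Sec.~V it is $\operatorname{diag}(\Psi,-\Psi)$ to first
order, with $\Psi=\frac34Md^2(z^2+d^2/4)^{-5/2}$. Iterating the Jacobi equation
for an initially parallel beam gives the trace of the deflection gradient as
\begin{equation}
\iint\Psi(z)\Psi(z')\,|z-z'|\,dz\,dz'=\frac{30\pi M^2}{d^3},
\end{equation}
in agreement with Eq.~(\ref{central}).

Our formulas share the limits of the post-Newtonian expansion.
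Equation~(\ref{path}) applies in the near zone, where the travel time is short
compared with the orbital times. It describes the ray close to the chord, so
the displacement $\bm y$ must be small compared with the distance to each body.
Equation~(\ref{alpha}) is the large-distance limit of the near-zone
coefficients. As in Ref.~\cite{Bruegmann}, the wave zone is not treated. Spins
and intrinsic multipoles of the moving bodies are also left out. The pair terms
are small in the solar system, where their effect on the deflection has been
estimated at about $0.1$ nanoarcsecond \cite{DX}. For a ray passing through a
binary their relative size is of order $M/d$, so they matter most for compact
systems.

\section{Conclusions}

Through order $c^{-4}$, the refractive index of $N$ freely moving masses is a
product of one-body factors and pair factors, Eq.~(\ref{product}). The pair
factor is a uniaxial medium fixed by the triangle formed by the two bodies and
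the field point. From it we obtained the complete 2PN light travel time between
points at finite distances, Eq.~(\ref{path}), its counterpart for static
continuous matter, Eq.~(\ref{continuum}), and the total deflection,
Eq.~(\ref{alpha}). The nonlinear interaction of two masses enters through
Legendre elliptic integrals with a single modulus and a single amplitude. The
formulas cover rays that pass between the bodies, which an expansion in
separation over impact parameter cannot reach.

\appendix*
\section{Derivation of Eqs.~(\ref{split}), (\ref{Q}) and
(\ref{I})--(\ref{P})}

\subsection{The tensor identity}

Let $\zeta$ be the coordinate along $\bm e$, and put $X=(r_1+r_2)/d$ and
$Y=(r_1-r_2)/d$. Then $S=(X+1)d$, and the law of cosines gives
\begin{equation}
\bm e\cdot\hat{\bm r}_1=\frac{XY+1}{X+Y},\quad
\bm e\cdot\hat{\bm r}_2=\frac{XY-1}{X-Y},\quad
\hat{\bm r}_1\cdot\hat{\bm r}_2=1-\frac{d^2(1-Y^2)}{2r_1r_2},\quad
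\rho^2=\frac{d^2}{4}(X^2-1)(1-Y^2).
\end{equation}
Since $4r_1r_2=d^2(X^2-Y^2)$, the first expression for $Q$ equals
\begin{equation}
Q=\frac{d^2(X-1)(1-Y^2)}{2r_1r_2}=\frac{2\rho^2d}{Sr_1r_2},
\label{QA}
\end{equation}
which proves Eq.~(\ref{Q}). Using also $\bm e_\rho\cdot\hat{\bm r}_i=\rho/r_i$,
we have
\begin{equation}
\frac{\hat{\bm r}_1+\bm e}{S}
=\frac1{r_1}\left(\frac{1+Y}2\,\bm e+\frac\rho S\,\bm e_\rho\right),\qquad
\frac{\hat{\bm r}_2-\bm e}{S}
=\frac1{r_2}\left(-\frac{1-Y}2\,\bm e+\frac\rho S\,\bm e_\rho\right).
\end{equation}
These give the components of $\mathsf w_{12}$ through Eq.~(\ref{w}).

The vector $\bm\xi_{12}$ has components $\xi_\zeta=-Y/(2d)$ and
$\xi_\rho=\rho/(Sd)$. Its derivatives follow from
\begin{equation}
\partial_\zeta Y=\frac{X(1-Y^2)d}{2r_1r_2},\quad
\partial_\rho Y=-\frac{\rho Y}{r_1r_2},\quad
\partial_\zeta S=\frac{Y(X^2-1)d^2}{2r_1r_2},\quad
\partial_\rho S=\frac{\rho Xd}{r_1r_2}.
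\end{equation}
In the orthonormal frame $(\bm e,\bm e_\rho,\bm e_\phi)$, the nonzero
components are
\begin{equation}
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cccc}
 & \zeta\zeta & \zeta\rho & \rho\rho & \phi\phi\\ \hline
\mathsf w_{12} & -\dfrac{1-Y^2}{4r_1r_2} & \quad\dfrac{\rho Y}{2Sr_1r_2}\quad &
\dfrac1{Sd}+\dfrac{\rho^2}{S^2r_1r_2} & \quad\dfrac1{Sd}\\
\operatorname{sym}\nabla\bm\xi_{12} & -\dfrac{X(1-Y^2)}{4r_1r_2} &
\quad\dfrac{\rho Y}{2Sr_1r_2}\quad &
\dfrac1{Sd}-\dfrac{X\rho^2}{S^2r_1r_2} & \quad\dfrac1{Sd}
\end{array}
\end{equation}
By Eq.~(\ref{QA}), the two rows differ by $Q/(2d^2)$ in the $\zeta\zeta$ and
$\rho\rho$ entries, and they agree in the others. This proves
Eq.~(\ref{split}) off the axis. It extends to the axis, away from the bodies,
by continuity.

\subsection{The three integrals}

Put $u=r_1+r_2$. From $z_i=b_i\sinh L_i$ and $r_i=b_i\cosh L_i$ we get
\begin{equation}
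r_1r_2+z_1z_2=b_1b_2\cosh\Lambda,\qquad
z_1r_2+z_2r_1=b_1b_2\sinh\Lambda,\qquad
d\Lambda=\frac{u\,ds}{r_1r_2}.
\label{hyp}
\end{equation}
The first relation, with $d^2=\sigma^2+b_1^2+b_2^2-2b_1b_2\cos\chi$, gives
\begin{equation}
u^2=D^2+4b_1b_2\sinh^2\frac\Lambda2,\qquad
u^2-d^2=2b_1b_2(\cosh\Lambda+\cos\chi).
\label{u}
\end{equation}
The definition (\ref{amp}) then yields
\begin{equation}
u\sin\varphi=D,\qquad
u\cos\varphi=-2\sqrt{b_1b_2}\,\sinh\frac\Lambda2,\qquad
u\Delta=2\sqrt{b_1b_2}\,\cosh\frac\Lambda2 .
\label{trig}
\end{equation}
Differentiating Eq.~(\ref{amp}) and using these relations, we find
\begin{equation}
\frac{ds}{r_1r_2}=\frac{d\Lambda}{u}=\frac{2\,d\varphi}{D\Delta}.
\label{measure}
\end{equation}
This proves Eq.~(\ref{I}).

Next, Eqs.~(\ref{hyp})--(\ref{trig}) give
$r_1r_2+z_1z_2=b_1b_2+\frac12D^2\cot^2\varphi$. An antiderivative of
$\cot^2\varphi/\Delta$ is $-\Delta\cot\varphi-E(\varphi)$. Hence
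\begin{equation}
J_{12}=2R-\int_0^R\frac{r_1r_2+z_1z_2}{r_1r_2}\,ds
=2R-b_1b_2I+D\jump{E(\varphi)+\Delta\cot\varphi}.
\end{equation}
The same equations give
\begin{equation}
D\Delta\cot\varphi=-\frac{2(z_1r_2+z_2r_1)}{u}
=-(z_1+z_2)+\sigma\,\frac{r_1-r_2}{r_1+r_2}.
\end{equation}
Since $\jump{z_1+z_2}=2R$, Eq.~(\ref{J}) follows.

Finally, we split
\begin{equation}
\frac1S=\frac{u-d}{u^2-d^2}
=\frac{u}{2b_1b_2(\cosh\Lambda+\cos\chi)}
+\frac1d\left(1-\frac1{1-p\sin^2\varphi}\right).
\end{equation}
By Eq.~(\ref{measure}), the second term contributes
$2\jump{F(\varphi)-\Pi(\varphi)}/(Dd)$ to $P$. For $0<\chi<\pi$, the first
contributes
\begin{equation}
\int\frac{d\Lambda}{2b_1b_2(\cosh\Lambda+\cos\chi)}
=\frac1\omega\jump{\arctan\left(\tan\frac\chi2\,\tanh\frac\Lambda2\right)}.
\end{equation}
Adding the two and multiplying by $\omega^2$ gives Eq.~(\ref{P}).

\end{document}
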